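\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\A{\mathcal A}
\newcommand\M{\mathrm M}
\newcommand\Hd{\mathcal H^{d-1}}
\newcommand\intd{\,\mathrm d}
\DeclareMathOperator\var{var}
\DeclareMathOperator\diam{diam}

\begin{document}

\title{The Variation of Uncentered Maximal Operators with respect to Arbitrary Collections of Cubes and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

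\begin{abstract}
Weigt bounded the variation of the maximal function over any collection of cubes with a certain tiling property, and left open whether that property is needed. We show that it is needed in every dimension $d\geq2$, even for collections of dyadic cubes.

We also determine by how much the bound fails. For collections whose members occupy $N$ dyadic scales, the best constant is of order $N^{(d-1)/(2d-1)}$ for cubes and of order $N^{(d-1)/(2d)}$ for balls. The first rate is also the sharp one for general sets with an inner cone star condition.
\end{abstract}

\section{Introduction}

Let $\Q$ be a collection of bounded open subsets of $\R^d$. For $f\in L^1_{\mathrm{loc}}(\R^d)$ put
\[
\M_\Q f(x)=\max\Bigl\{f(x),\sup_{Q\in\Q,\ x\in Q}f_Q\Bigr\},
\qquad
f_Q=\frac1{|Q|}\int_Qf(y)\intd y .
\]
The collections of all balls and of all cubes give the classical uncentered maximal operators. Their $L^p$ bounds pass at once to subcollections, since removing sets only lowers the maximal function. No such comparison is available for the endpoint regularity bound
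\begin{equation}\label{eq_goal}
\var\M_\Q f\leq C\var f .
\end{equation}

The study of such bounds began with Kinnunen's theorem \cite{Ki} that the maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and with the question of Haj\l asz and Onninen \cite{HO} about $p=1$. In \cite{W3} Weigt proved \eqref{eq_goal} for the collection of all cubes, and more generally for collections of star-shaped sets which are \emph{complete}. For cubes, completeness holds if the collection contains each dyadic child of a member whenever that child contains another member. In \cite[Remark~2.7]{W3} he left open whether this assumption can be dropped. A positive answer would have given \eqref{eq_goal} for every collection of cubes or balls.

Our main result shows that the answer is negative and finds the sharp substitute. We say that $\Q$ has \emph{at most $N$ scales} if the inradii of its members lie in $N$ of the intervals $(2^{k-1},2^k]$, $k\in\Z$. For a class $\A$ of cubes or balls, let $C_\A(N)$ be the least constant for which \eqref{eq_goal} holds for all $f$ and all $\Q\subset\A$ with at most $N$ scales.

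\begin{theo}\label{theo_goal}
Let $d\geq2$ and $N\geq1$. If $\A$ is the class of dyadic cubes, of axes-parallel cubes or of all cubes, then
\[
C_\A(N)\sim_d N^{\frac{d-1}{2d-1}} .
\]
If $\A$ is the class of all balls, then
\[
C_\A(N)\sim_d N^{\frac{d-1}{2d}} .
\]
Moreover, each of these classes has a subcollection $\Q$ for which some continuous, compactly supported $0\leq f\in W^{1,1}(\R^d)$ satisfies $\var\M_\Q f=\infty$.
\end{theo}

In the plane the two rates are $N^{1/3}$ and $N^{1/4}$. The difference comes from curvature: a hyperplane can cut a given volume off the corner of a cube with a much smaller cut than it needs for a ball. The theorem also separates sets from functions. Every collection of cubes or balls satisfies \eqref{eq_goal} for characteristic functions, see Remark~\ref{rem_sets}, so the bound for sets does not imply the bound for functions.

In one dimension the endpoint bound is due to Tanaka \cite{Ta} and to Aldaz and P\'erez L\'azaro \cite{AP} for the uncentered operator, and to Kurka \cite{Ku} for the centered one. In higher dimensions Luiro \cite{Lu} treated radial functions, and Weigt treated characteristic functions \cite{W1} and the full dyadic operator \cite{W2}. Recent preprints establish the bound for centered disks \cite{OAI} and for centered averages over $C^{1,\theta}$ convex bodies \cite{Lo}. Those results concern specific, highly structured collections, whereas we ask what holds without any structure. Our theorem does not decide \eqref{eq_goal} for the collection of all balls. Nor does it address the conjecture that the centered operator on the line satisfies the bound with constant one, for which see \cite{CW}.

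For the upper bounds we use the coarea formula and, following \cite{W1,W2,W3}, sort the sets $Q$ by how much they meet a superlevel set $E$ of $f$. The sets that meet $E$ in a fixed proportion are handled by a result of \cite{W3}. Completeness is used there for the remaining sets, and we replace it by a splitting of $E$ according to the lengths of its chords. The points which lie on many chords that are short compared with $Q$ can be summed over all scales without loss. We call the rest of $E$ its flat part. Sets $Q$ in which the flat part has density below $\varepsilon$ cost $\varepsilon$ per scale. All others together cost $\varepsilon^{-(d-1)/d}$ for cubes and $\varepsilon^{-(d-1)/(d+1)}$ for balls. Optimizing in $\varepsilon$ gives the two exponents.

The examples are monotone functions of a single linear coordinate, cut off to a ball. They jump across a hyperplane and climb a long staircase of small steps on the way to it. Each set of the collection crosses the hyperplane only with its tip. This lifts its average by less than one step and takes up very little room on the hyperplane, so that every step can carry disjoint sets of many scales.

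\section{Preliminaries and core results}

Throughout, $d\geq2$. We write $|E|$ for the Lebesgue measure of $E$, and $\partial E$ and $\overline E$ for its topological boundary and closure. For a ball $B$, the concentric ball with $a$ times its radius is $aB$. The notation $X\lesssim Y$ means $X\leq CY$ with $C$ depending only on $d$ and on the parameter $\Lambda$ below, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

We use the following standard facts, see \cite[Chapter~5]{EG}. The variation is lower semicontinuous under convergence in $L^1_{\mathrm{loc}}$. It satisfies the coarea formula
\[
\var f=\int_\R\var 1_{\{f>\lambda\}}\intd\lambda ,
\]
and $\var1_E\leq\Hd(\partial E)$. For every ball $B$ we have the relative isoperimetric inequality
\begin{equation}\label{eq_iso}
\min\{|B\cap E|,|B\setminus E|\}^{\frac{d-1}d}\lesssim\Hd(B\cap\partial E).
\end{equation}

The following sets were introduced in \cite{W3}. We only consider open ones.

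\begin{defi}
Let $\Lambda\geq1$. A \emph{$\Lambda$-star} is an open set $Q$ together with a fixed open ball $B(Q)$, of radius $r(Q)$, such that $B(Q)\subset Q\subset\Lambda\overline{B(Q)}$ and such that $Q$ contains the convex hull of $B(Q)\cup\{x\}$ for each $x\in Q$. Its \emph{scale} is the integer $k$ with $2^{k-1}<r(Q)\leq2^k$.
\end{defi}

With $B(Q)$ the inscribed ball, cubes are $\sqrt d$-stars and balls are $1$-stars. Our core results are the next two theorems.

\begin{theo}\label{theo_upper}
Let $\Q$ be a collection of $\Lambda$-stars with at most $N$ different scales and let $f\in L^1_{\mathrm{loc}}(\R^d)$ have $\var f<\infty$. Then $\M_\Q f\in L^1_{\mathrm{loc}}(\R^d)$ and
\[
\var\M_\Q f\lesssim N^{\frac{d-1}{2d-1}}\var f .
\]
If $\Q$ consists of balls, then
\[
\var\M_\Q f\lesssim N^{\frac{d-1}{2d}}\var f .
\]
\end{theo}

\begin{theo}\label{theo_lower}
There is a ball $D$ centered at the origin, depending only on $d$, with the following property. For each sufficiently large $N$ there are a function $f:\R^d\to[0,1]$ which vanishes outside $D$ and a finite collection $\Q$ of dyadic cubes in $D$, with at most $N$ scales, such that
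\[
\var f\lesssim1,\qquad\var\M_\Q f\gtrsim N^{\frac{d-1}{2d-1}} .
\]
The same holds for balls with the exponent $\frac{d-1}{2d}$. For balls, and for axes-parallel cubes that need not be dyadic, the scales can be chosen among $N$ consecutive integers.
\end{theo}

We prove Theorem~\ref{theo_upper} in Sections~\ref{sec_finite} and~\ref{sec_approx}, and Theorem~\ref{theo_lower} in Section~\ref{sec_examples}.

\begin{proof}[Proof of Theorem~\ref{theo_goal}]
The two theorems give the order of $C_\A(N)$. For bounded $N$ note that $C_\A(N)\geq1$, as the empty collection shows.

For the last assertion, Theorem~\ref{theo_lower} provides finite collections $\Q_i\subset\A$ of subsets of $D$ and functions $0\leq f_i\leq1$ with
\[
\var f_i\lesssim1,\qquad\var\M_{\Q_i}f_i>i2^{id}.
\]
Since $\Q_i$ is finite, $\M_{\Q_i}$ is continuous on $L^1_{\mathrm{loc}}$. By lower semicontinuity we may therefore mollify, and assume that $f_i$ is smooth and supported in $2D$. Choose $z\in\Z^d$ so long that the images of $3D$ under the maps $T_i(x)=2^{-i}(x+z)$, $i\geq1$, are pairwise disjoint. These maps preserve $\A$. Put
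\[
f=\sum_{i\geq1}2^{-i}f_i\circ T_i^{-1},\qquad
\Q=\bigcup_{i\geq1}\{T_i(Q):Q\in\Q_i\}.
\]
The series converges uniformly and in $W^{1,1}(\R^d)$, and its sum has compact support. For every $i$, the variation of $\M_\Q f$ in $T_i(3D)$ equals $2^{-id}\var\M_{\Q_i}f_i>i$.
\end{proof}

Remark~2.7 of \cite{W3} contains a second question: whether for complete collections one may leave out the maximum with $f$ in the definition of $\M_\Q f$. The same construction answers it.

\begin{cor}\label{cor_nomax}
For every $C>0$ there are a cube $\Omega$, a finite collection $\Q\ni\Omega$ of cubes in $\Omega$ which is $2^d$-complete in the sense of \cite[Definition~2.3]{W3}, and a characteristic function $f$, such that the variation in $\Omega$ of $x\mapsto\max\{f_Q:x\in Q\in\Q\}$ exceeds $C\var f$.
\end{cor}

We take two geometric estimates from \cite{W3}. Neither assumes completeness. We state them in the slightly weaker form that we need.

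\begin{pro}[{\cite[Proposition~3.11]{W3}}]\label{pro_local}
Let $B$ be a ball, let $K>0$ and let $\Q$ be a collection of $\Lambda$-stars with $r(Q)\geq Kr(B)$ for all $Q\in\Q$. Then
\[
\Hd\Bigl(B\cap\partial\bigcup\Q\Bigr)\lesssim(1+K^{-1})\,r(B)^{d-1}.
\]
\end{pro}

\begin{pro}[{\cite[Proposition~3.16]{W3}}]\label{pro_high}
Let $0<\lambda<1$, let $E$ have finite perimeter and let $\Q$ be a finite collection of $\Lambda$-stars with $|E\cap Q|\geq\lambda|Q|$ for all $Q\in\Q$. Then
\[
\Hd\Bigl(\partial\bigcup\Q\setminus\overline E\Bigr)
\lesssim(1-\log\lambda)\lambda^{-\frac{d-1}d}\var1_E .
\]
The estimate remains true with the measure theoretic closure in place of $\overline E$.
\end{pro}

\begin{rem}\label{rem_sets}
The factor in Proposition~\ref{pro_high} is integrable over $0<\lambda<1$. As in \cite{W1}, the coarea formula and an approximation by finite subcollections therefore give $\var\M_\Q1_E\lesssim\var1_E$ for every collection $\Q$ of $\Lambda$-stars, whatever the number of its scales.
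\end{rem}

\section{The finite case}\label{sec_finite}

In this section we prove Theorem~\ref{theo_upper} for finite $\Q$ and smooth $f$.

\subsection{Preparations}

Fix an integer $k_0$, depending only on $d$, with $2^{k_0}\geq4\sqrt d$. For a star $Q$ of scale $k$, let $P(Q)$ be the half-open dyadic cube of side $2^{k-k_0}$ that contains the center of $B(Q)$. Then $P(Q)\subset\frac12B(Q)$. Fix $\theta=\theta(d,\Lambda)\in(0,\frac14]$ so that
\begin{equation}\label{eq_theta}
\theta|Q|\leq\tfrac14|P(Q)|\qquad\text{for every $\Lambda$-star }Q .
\end{equation}
Stars with the same cube $P$ have radii comparable to the side $\ell(P)$ of $P$ and lie in a common ball of comparable radius. So by Proposition~\ref{pro_local}, every finite collection $\Q$ satisfies
\begin{equation}\label{eq_group}
\Hd\Bigl(\partial\bigcup\Q\Bigr)\lesssim\sum_{P\in\{P(Q):Q\in\Q\}}\ell(P)^{d-1}.
\end{equation}

We call a collection $\cS$ \emph{separated} if $Q\mapsto P(Q)$ is injective on it. Counting dyadic cubes shows the following.

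\begin{lem}\label{lem_count}
Let $\cS$ be separated and let $k\in\Z$. A ball of radius at most $2\Lambda2^k$ meets $(\Lambda+1)B(Q)$ for at most $C(d,\Lambda)$ stars $Q\in\cS$ of scale $k$.
\end{lem}

Next we define the flat part of a set. Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$. Fix $b=b(d)\in(0,1]$ with
\begin{equation}\label{eq_b}
\sigma(\{\omega:|\omega\cdot x|\leq t\})\geq bt
\qquad\text{for }|x|\leq1\text{ and }0<t\leq1 .
\end{equation}

\begin{defi}
Let $E\subset\R^d$ be open. For $x\in E$ and $\omega\in\mathbb S^{d-1}$ let $l_E(x,\omega)\in(0,\infty]$ be the length of the component of $\{s\in\R:x+s\omega\in E\}$ that contains $0$. With the convention $1/\infty=0$, put
\[
\kappa_E(x)=\int_{\mathbb S^{d-1}}\frac{\intd\sigma(\omega)}{l_E(x,\omega)},
\qquad
E^r=\{x\in E:\kappa_E(x)\leq b/r\}.
\]
We call $E^r$ the \emph{flat part of $E$ at radius $r$}.
\end{defi}

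The function $l_E$ is lower semicontinuous, so $\kappa_E$ is measurable. For a half-space it vanishes. Enlarging $E$ lengthens its chords, so $E\subset F$ implies $E^r\subset F^r$. Part (i) of the next lemma is a form of the Cauchy--Crofton formula.

\begin{lem}\label{lem_chords}
Let $E$ be open.
\begin{enumerate}
\item We have $\int_E\kappa_E\leq\Hd(\partial E)$.
\item Let $x\in E^r$, let $t>0$ and let $\Sigma=-\Sigma$ be a Borel subset of $\mathbb S^{d-1}$. Then
\[
|E\cap\{x+s\omega:\omega\in\Sigma,\ 0<s<t/2\}|
\gtrsim(\sigma(\Sigma)-bt/r)\,t^d .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\omega$. On a line in direction $\omega$, the integral of $1/l_E(\cdot,\omega)$ over $E$ is the number of bounded components of the intersection of the line with $E$. This is at most the number of points of $\partial E$ on the line. The projection onto $\omega^\perp$ is $1$-Lipschitz, so the integral of the latter number over $\omega^\perp$ is at most $\Hd(\partial E)$. Averaging over $\omega$ proves (i).

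By Chebyshev's inequality, the directions with $l_E(x,\omega)\leq t$ have measure at most $bt/r$. For each other direction, $E$ contains the segment of length $t/2$ from $x$ in direction $\omega$ or the one in direction $-\omega$. Integration in polar coordinates proves (ii).
\end{proof}

\subsection{Stars with moderate intersection}

For the sharp rate we need an estimate like Proposition~\ref{pro_high} without the logarithm. For balls the logarithm was removed in \cite[Proposition~5.3]{W1}. The argument below works for stars. It finds balls inside a star in the same way as \cite[Lemma~3.15]{W3}.

\begin{pro}\label{pro_stars}
Let $E$ be open, let $\varepsilon>0$ and let $\Q$ be a finite collection of $\Lambda$-stars with $\varepsilon|Q|\leq|E\cap Q|\leq\theta|Q|$ for all $Q\in\Q$. Then
\[
\Hd\Bigl(\partial\bigcup\Q\Bigr)\lesssim\varepsilon^{-\frac{d-1}d}\Hd(\partial E).
\]
\end{pro}

\begin{proof}
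We may assume that no member of $\Q$ is contained in another. For each cube in $\{P(Q):Q\in\Q\}$ choose one star with that cube, and call the resulting separated collection $\cS$. By \eqref{eq_group} it suffices to bound $\sum_{Q\in\cS}r(Q)^{d-1}$.

We first locate a part of $\partial E$ inside each $Q\in\cS$. Write $B(Q)=B(c,r)$. For $x\in E\cap Q$ consider the balls
\[
B_u=B((1-u)x+uc,\,ur/2),\qquad0<u\leq1 .
\]
They satisfy $2B_u=(1-u)x+uB(Q)\subset Q$ and $x\in3\Lambda B_u$. For small $u$ we have $B_u\subset E$. On the other hand, \eqref{eq_theta} shows that $E$ has density at most $\frac14$ in the ball with $u=1$. Hence $E$ has density exactly $\frac12$ in one of these balls.

Choose such a ball for each $x$, and apply the Vitali covering lemma to their dilates by $3\Lambda$. We obtain finitely or countably many disjoint balls $A_1,A_2,\dots$ with radii $\rho_1\geq\rho_2\geq\dots$ such that
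\[
2A_i\subset Q,\qquad
\Hd(A_i\cap\partial E)\gtrsim\rho_i^{d-1},\qquad
\sum_i\rho_i^d\gtrsim\varepsilon r^d .
\]
The middle estimate is \eqref{eq_iso}. If the sequence of radii is finite, continue it by zeros.

Put $\beta=2/(2d-1)$. Since $\beta d>1$ and $\sum_i\rho_i^d\leq\sum_{j\geq0}2^j\rho_{2^j}^d$, there is an integer $j=j(Q)\geq0$ with
\[
\rho_{2^j}\gtrsim2^{-j\beta}\varepsilon^{1/d}r .
\]
Let $W(Q)=A_1\cup\dots\cup A_{2^j}$. As $1-\beta(d-1)=1/(2d-1)$, we get
\begin{equation}\label{eq_witness}
\Hd(W(Q)\cap\partial E)\gtrsim2^{\frac j{2d-1}}\varepsilon^{\frac{d-1}d}r(Q)^{d-1}.
\end{equation}

Now fix $j$ and let $\cS_j=\{Q\in\cS:j(Q)=j\}$. Go through $\cS_j$ in order of nonincreasing scale. Reject a star $Q'$ of scale $k'$ if it meets $W(Q)$ for an already selected star $Q$ of scale greater than $k'+j$. Otherwise select it. Let $\cS_j'$ be the set of selected stars.

Suppose that $Q'$ is rejected because it meets a ball $A_i$ belonging to a selected star $Q$ of scale $k$. Since $Q'\not\subset Q$, the star $Q'$ leaves $2A_i$, and so $\rho_i\leq\diam Q'\leq2\Lambda2^{k'}$. By Lemma~\ref{lem_count} there are boundedly many such $Q'$ for given $i$ and $k'$. The stars rejected because of $Q$ therefore satisfy
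\[
\sum r(Q')^{d-1}\lesssim2^j\sum_{k'<k-j}2^{k'(d-1)}\lesssim r(Q)^{d-1},
\]
where we used $d\geq2$.

If two selected stars have intersecting sets $W$, their scales differ by at most $j$. By Lemma~\ref{lem_count}, each point thus lies in $W(Q)$ for at most $C(d,\Lambda)(j+1)$ selected stars. Together with \eqref{eq_witness} this yields
\[
\sum_{Q\in\cS_j}r(Q)^{d-1}
\lesssim\sum_{Q\in\cS_j'}r(Q)^{d-1}
\lesssim(j+1)2^{-\frac j{2d-1}}\varepsilon^{-\frac{d-1}d}\Hd(\partial E).
\]
Summing over $j$ finishes the proof.
\end{proof}

\subsection{Balls with moderate intersection}

The exponent in \eqref{eq_iso} cannot be improved, as a small ball $E\subset B$ shows. For the flat part of $E$, however, it can be replaced by the exponent of a spherical cap.

\begin{lem}\label{lem_cap}
Let $E$ be open and let $B$ be a ball of radius $r$ with $|E\cap B|\leq|B|/2$. Then
\[
\Bigl(\frac{|E^r\cap B|}{|B|}\Bigr)^{\frac{d-1}{d+1}}r^{d-1}\lesssim\Hd(B\cap\partial E).
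\]
\end{lem}

\begin{proof}
By scaling and translation, let $B$ be the unit ball. Put $p=\Hd(B\cap\partial E)$. If $p=0$ then $E\cap B$ is empty, so we may assume $0<p<\infty$. For $h>0$ let $S_h=\{y\in B:1-|y|^2<h\}$. We claim that
\begin{equation}\label{eq_layer}
|E\cap S_h|\lesssim hp .
\end{equation}
By \eqref{eq_iso} we have $|E\cap B|\lesssim|E\cap B|^{(d-1)/d}\lesssim p$, which proves the claim for $h\geq\frac12$.

Let $h<\frac12$ and consider the directions $\omega$ for which the segment $\{s\omega:\frac12<s<1\}$ meets $E$. Such a segment either lies in $E$ or meets $\partial E$. The directions of the first kind have measure $\lesssim|E\cap B|\lesssim p$. Those of the second kind have measure $\lesssim p$, because radial projection is Lipschitz outside $\frac12B$. Since $S_h$ is a shell of thickness at most $h$, \eqref{eq_layer} follows.

Now let $x\in E^1\cap B$ and $h=1-|x|^2$. Apply Lemma~\ref{lem_chords}(ii) with
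\[
\Sigma=\{\omega:|\omega\cdot x|\leq\sqrt h\},\qquad t=\sqrt h/2 .
\]
By \eqref{eq_b} we have $\sigma(\Sigma)-bt\geq b\sqrt h/2$. For $\omega\in\Sigma$ and $0<s<\sqrt h/4$,
\[
\bigl||x+s\omega|^2-|x|^2\bigr|\leq\frac h2+\frac h{16}<h,
\]
so $x+s\omega\in S_{2h}$. Therefore
\[
h^{\frac{d+1}2}\lesssim|E\cap S_{2h}|\lesssim hp,
\]
that is, $h\lesssim p^{2/(d-1)}$. This shows that $E^1\cap B\subset S_{Cp^{2/(d-1)}}$ for a dimensional constant $C$. A second application of \eqref{eq_layer} gives $|E^1\cap B|\lesssim p^{(d+1)/(d-1)}$.
\end{proof}

\begin{pro}\label{pro_balls}
Let $E$ be open, let $\varepsilon>0$ and let $\Q$ be a finite collection of balls $Q$ with $|E^{r(Q)}\cap Q|\geq\varepsilon|Q|$ and $|E\cap Q|\leq|Q|/2$. Then
\[
\Hd\Bigl(\partial\bigcup\Q\Bigr)\lesssim\varepsilon^{-\frac{d-1}{d+1}}\Hd(\partial E).
\]
\end{pro}

\begin{proof}
The first step is a weak form of the covering lemma in \cite{W4}, and we include its proof. Go through $\Q$ in order of nonincreasing radius, and select a ball unless its center lies in a ball selected earlier. Let $\cS$ be the selection and $U=\bigcup\cS$. No ball of $\cS$ contains the center of another, so the overlap of $\cS$ is bounded by a dimensional constant.

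Each $Q\in\Q$ has its center in a selected ball which is at least as large, and hence $|Q\cap U|\geq2^{-d}|Q|$. Since $U$ is an open subset of $\bigcup\Q$, Proposition~\ref{pro_high} gives
\[
\Hd\Bigl(\partial\bigcup\Q\Bigr)
\leq\Hd\Bigl(\partial\bigcup\Q\setminus\overline U\Bigr)+\Hd(\partial U)
\lesssim\sum_{Q\in\cS}r(Q)^{d-1}.
\]
Now apply Lemma~\ref{lem_cap} to each $Q\in\cS$ and use the bounded overlap.
\end{proof}

\subsection{Stars with small intersection}

Fix $0<\varepsilon\leq1$. We say that an open set $E$ is \emph{thin in} a star $Q$ if
\[
|E\cap Q|<\theta|Q|\qquad\text{and}\qquad|E^{r(Q)}\cap Q|<\varepsilon|Q| .
\]
If $E$ is thin in $Q$, then so is every open subset of $E$. The next lemma is the only place where the number of scales enters.

\begin{lem}\label{lem_thin}
Let $\cS$ be a separated collection of $\Lambda$-stars with at most $N$ scales, and let $E$ be an open set which is thin in each of them. Then
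\[
\sum_{Q\in\cS}\frac{|E\cap Q|}{r(Q)}\lesssim(1+\varepsilon N)\Hd(\partial E).
\]
\end{lem}

\begin{proof}
If $x\in E\setminus E^{r(Q)}$ then $r(Q)^{-1}<\kappa_E(x)/b$. A point lies in boundedly many stars of each scale. So a geometric sum and Lemma~\ref{lem_chords}(i) give
\[
\sum_{Q\in\cS}\frac{|(E\setminus E^{r(Q)})\cap Q|}{r(Q)}
\lesssim\int_E\kappa_E\leq\Hd(\partial E).
\]

Now suppose that $E^{r(Q)}\cap Q$ contains a point $x$. Lemma~\ref{lem_chords}(ii), with $\Sigma=\mathbb S^{d-1}$ and $t=r(Q)/2$, shows that $|E\cap B(x,r(Q)/4)|\gtrsim r(Q)^d$. Also $|Q\setminus E|\geq\frac34|Q|$. We apply \eqref{eq_iso} in the ball $(\Lambda+1)B(Q)$ and obtain
\[
\frac{|E^{r(Q)}\cap Q|}{r(Q)}\lesssim\varepsilon r(Q)^{d-1}
\lesssim\varepsilon\,\Hd\bigl((\Lambda+1)B(Q)\cap\partial E\bigr).
\]
By Lemma~\ref{lem_count}, the sum of the right hand side over the stars of one scale is $\lesssim\varepsilon\Hd(\partial E)$. It remains to add up the $N$ scales.
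\end{proof}

For the rest of the section let $f$ be smooth with $\var f<\infty$, and write $E_\lambda=\{f>\lambda\}$. These sets are open, and Sard's theorem and the coarea formula give
\begin{equation}\label{eq_coarea}
\int_\R\Hd(\partial E_\lambda)\intd\lambda=\var f .
\end{equation}

\begin{pro}\label{pro_thin}
Let $\Q$ be a finite collection of $\Lambda$-stars with at most $N$ scales, and let $\Q_2^\lambda$ consist of those $Q\in\Q$ for which $f_Q>\lambda$ and $E_\lambda$ is thin in $Q$. Then
\[
\int_\R\Hd\Bigl(\partial\bigcup\Q_2^\lambda\Bigr)\intd\lambda\lesssim(1+\varepsilon N)\var f .
\]
\end{pro}

\begin{proof}
For a dyadic cube $P$ let
\[
I_P=\{\lambda:P(Q)=P\text{ for some }Q\in\Q_2^\lambda\}.
\]
This is a finite union of intervals. By \eqref{eq_group}, the integral in question is $\lesssim\sum_P|I_P|\,\ell(P)^{d-1}$.

Let $I_P\neq\emptyset$. Among the stars with cube $P$ that belong to $\Q_2^\lambda$ for some $\lambda$, let $Q_P$ be one with the largest average, and put $m_P=f_{Q_P}$. Then $E_t$ is thin in $Q_P$ for every $t\geq m_P$.

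Each $\lambda\in I_P$ satisfies $\lambda<m_P$, and by \eqref{eq_theta} it satisfies $|E_\lambda\cap P|\leq|P|/4$. As $P\subset Q_P$ and $m_P$ is the average of $f$ over $Q_P$, we get
\[
\tfrac34|P|(m_P-\lambda)
\leq\int_{Q_P}(m_P-f)_+
=\int_{Q_P}(f-m_P)_+
=\int_{m_P}^\infty|E_t\cap Q_P|\intd t .
\]
Since $|I_P|\leq m_P-\inf I_P$, it follows that
\[
\sum_P|I_P|\,\ell(P)^{d-1}
\lesssim\int_\R\sum_{P:\,m_P\leq t}\frac{|E_t\cap Q_P|}{r(Q_P)}\intd t .
\]
The stars $Q_P$ form a separated collection. Lemma~\ref{lem_thin} and \eqref{eq_coarea} finish the proof.
\end{proof}

\subsection{Combining the results}

\begin{proof}[Proof of Theorem~\ref{theo_upper} for finite $\Q$ and smooth $f$]
Put $\alpha=\frac{d-1}{d+1}$ if $\Q$ consists of balls, and $\alpha=\frac{d-1}d$ otherwise. Split $\{Q\in\Q:f_Q>\lambda\}$ into three parts:
\begin{itemize}
\item the set $\Q_0^\lambda$ of stars with $|E_\lambda\cap Q|\geq\theta|Q|$,
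\item the set $\Q_1^\lambda$ of stars with $|E_\lambda\cap Q|<\theta|Q|$ and $|E_\lambda^{r(Q)}\cap Q|\geq\varepsilon|Q|$,
\item the set $\Q_2^\lambda$ of stars in which $E_\lambda$ is thin.
\end{itemize}
The set $\{\M_\Q f>\lambda\}$ is the union of $E_\lambda$ and all these stars. Its boundary is therefore contained in
\[
\partial E_\lambda\cup\Bigl(\partial\bigcup\Q_0^\lambda\setminus\overline{E_\lambda}\Bigr)
\cup\partial\bigcup\Q_1^\lambda\cup\partial\bigcup\Q_2^\lambda .
\]
We estimate the second set by Proposition~\ref{pro_high} with density $\theta$, the third by Proposition~\ref{pro_stars} or Proposition~\ref{pro_balls}, and the fourth by Proposition~\ref{pro_thin}. Integrating in $\lambda$ gives
\[
\var\M_\Q f\lesssim(1+\varepsilon^{-\alpha}+\varepsilon N)\var f .
\]
For $\varepsilon=N^{-1/(1+\alpha)}$ the factor is at most $3N^{\alpha/(1+\alpha)}$. The exponent $\alpha/(1+\alpha)$ equals $\frac{d-1}{2d}$ for balls and $\frac{d-1}{2d-1}$ otherwise.
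\end{proof}

\section{Approximation}\label{sec_approx}

\begin{proof}[Proof of Theorem~\ref{theo_upper}]
First let $\Q$ be finite and let $f$ be any function with $\var f<\infty$. Its mollifications $f_\delta$ converge to $f$ in $L^1_{\mathrm{loc}}$ and satisfy $\var f_\delta\leq\var f$. Moreover,
\[
|\M_\Q f_\delta-\M_\Q f|\leq|f_\delta-f|+\max_{Q\in\Q}|(f_\delta)_Q-f_Q| .
\]
So $\M_\Q f_\delta\to\M_\Q f$ in $L^1_{\mathrm{loc}}$, and the bound follows from Section~\ref{sec_finite} by lower semicontinuity.

Now let $\Q$ be arbitrary with at most $N$ scales. Its radii are bounded above and away from zero. Hence $x\mapsto\sup_{x\in Q\in\Q}f_Q$ is locally bounded above, and $\M_\Q f\in L^1_{\mathrm{loc}}$.

For each rational $q$, the open set $\bigcup\{Q\in\Q:f_Q>q\}$ is the union of countably many of the stars that define it. Collecting these stars over all $q$ gives a countable subcollection with the same maximal function as $\Q$. Exhaust it by finite collections $\Q_1\subset\Q_2\subset\dots$. Then $f\leq\M_{\Q_i}f\uparrow\M_\Q f$, so the convergence holds in $L^1_{\mathrm{loc}}$. Lower semicontinuity finishes the proof.
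\end{proof}

\section{The examples}\label{sec_examples}

We treat cubes and balls together. Let $s(x)=x_1+\dots+x_d$ and $e=d^{-1/2}(1,\dots,1)$. For cubes put $K=(0,1)^d$ and $\gamma=1$. For balls put $K=B(e,1)$ and $\gamma=\frac12$. Write $a=\gamma(d-1)$. In both cases $\overline K\subset B(0,2d)\cap\{0\leq s<2d\}$, and
\begin{equation}\label{eq_tip}
|x|\leq2s(x)^\gamma\quad\text{for }x\in\overline K,
\qquad
|K\cap\{s<t\}|\sim t^{1+a}\quad\text{for }0<t\leq1 .
\end{equation}

\subsection{Packing sets along a hyperplane}

Let $\tau$ be a small negative power of $2$ and let $c_0>0$ be small. Both depend only on $d$ and are fixed in the proof of Lemma~\ref{lem_pack}. Let $\eta\leq\tau$ be a negative power of $2$, which we always assume to be sufficiently small in terms of $d$, and put
\[
L=\lfloor c_0\eta^{-a}\rfloor .
\]
We choose radii $r_k$, a number $c\in[0,1]$ and heights $s_k$, for $k\geq1$, in one of two ways:
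\begin{enumerate}
\item $r_k=\tau^k$, $\ c=0\ $ and $\ s_k=-\eta r_k$;
\item $r_k=\eta^k$, $\ c=\sum_{i\geq1}\eta^i\ $ and $\ s_k=\sum_{i=1}^k\eta^i$.
\end{enumerate}
In both cases
\begin{equation}\label{eq_depth}
r_{k+1}\leq\tau r_k,\qquad\eta r_k\leq c-s_k\leq2\eta r_k .
\end{equation}
Let
\[
V_k=\{v\in\R^d:v_1,\dots,v_{d-1}\in8dr_k\Z\cap[0,8d),\ s(v)=s_k\}.
\]
We call the sets $v+r_kK$ with $v\in V_k$ the \emph{$k$-th generation}. There are $r_k^{1-d}$ of them, and their closures are disjoint. Each crosses the hyperplane $\{s=c\}$ with its tip. All generations lie in a ball $D$ around the origin which depends only on $d$. In case (ii) we have $V_k\subset r_k\Z^d$, so for $K=(0,1)^d$ these sets are dyadic cubes.

For $j\geq0$, the \emph{$j$-th block} consists of the generations $k$ with $2jL<k\leq2jL+L$. From each block discard every set whose closure meets the closure of a set from an earlier generation of the same block. Call the remaining collection $\Q_j$.

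\begin{lem}\label{lem_pack}
The sets in $\Q_j$ have pairwise disjoint closures, and $\Q_j$ contains at least half of each generation in the $j$-th block.
\end{lem}

\begin{proof}
Disjointness holds by construction. Let $l<k$ be generations of the block, and suppose that $y$ lies in the closures of $v+r_kK$ and $w+r_lK$, where $v\in V_k$ and $w\in V_l$. Then $s(y)\leq c+2dr_k$, so $s(y-w)\leq2\eta r_l+2dr_k$ by \eqref{eq_depth}. Using \eqref{eq_tip} and $|y-v|\leq2dr_k$, we get
\[
|v-w|\lesssim r_l(\eta+r_k/r_l)^\gamma .
\]
The right hand side is at least $r_k$. So for each $w$ the number of such $v$ is $\lesssim(r_l/r_k)^{d-1}(\eta+r_k/r_l)^a$. There are $r_l^{1-d}$ choices of $w$. Hence the discarded proportion of generation $k$ is at most a dimensional constant times
\[
\sum_{2jL<l<k}(\eta+\tau^{k-l})^a
\lesssim L\eta^a+\frac{\tau^a}{1-\tau^a}
\leq c_0+\frac{\tau^a}{1-\tau^a}.
\]
We fix $c_0$ and $\tau$ so small that this proportion is at most $\frac12$.
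\end{proof}

\subsection{The staircase}

\begin{proof}[Proof of Theorem~\ref{theo_lower}]
Put
\[
h=\frac{|K\cap\{s\leq3\eta\}|}{|K|}\sim\eta^{1+a},\qquad
n=\Bigl\lfloor\frac1{2h}\Bigr\rfloor,\qquad
\Q=\Q_0\cup\dots\cup\Q_{n-1}.
\]
Let $t_j=2d\,r_{2jL+1}$. The sets of $\Q_j$ lie in $\{s<c+t_j\}$. For small $\eta$ we have $2d\tau^L\leq\eta$. Since $L$ generations are skipped between consecutive blocks, this gives
\begin{equation}\label{eq_gap}
t_{j+1}\leq\eta r_k\qquad\text{for every generation $k$ of the $j$-th block}.
\end{equation}
Define a nonincreasing function $\varphi$, and with it $f$, by
\[
\varphi(t)=
\begin{cases}
1,&t\leq t_n,\\
jh,&t_{j+1}<t\leq t_j,\ 0\leq j<n,\\
0,&t>t_0,
\end{cases}
\qquad
f(x)=\varphi(s(x)-c)\,1_D(x).
\]
For $0<\lambda<1$ the set $\{f>\lambda\}$ is the intersection of $D$ with a half-space. Hence $\var f\lesssim1$.

Let $Q=v+r_kK\in\Q_j$. On $Q$ we have $jh\leq f\leq1$. By \eqref{eq_depth} and \eqref{eq_gap}, $f=jh$ on the part of $Q$ outside $v+r_k(K\cap\{s\leq3\eta\})$. On $v+r_k(K\cap\{s<\eta\})$ we have $f=1\geq jh+\frac12$. So by \eqref{eq_tip} there is a dimensional constant $c_1\in(0,1)$ such that
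\begin{equation}\label{eq_averages}
(j+c_1)h\leq f_Q\leq(j+1)h .
\end{equation}

Fix $0\leq j<n$ and $jh<\lambda<(j+c_1)h$, and consider the open half-space $H=\{s>c+t_{j+1}\}$. On $H$ we have $f\leq jh$. By \eqref{eq_averages}, the sets of earlier blocks have average less than $\lambda$, and those of $\Q_j$ have average greater than $\lambda$. The sets of later blocks do not meet $H$. Therefore
\[
\{\M_\Q f>\lambda\}\cap H=\bigcup\Q_j\cap H .
\]
The members of $\Q_j$ have disjoint closures. For each of them, $H$ contains the part $v+r_k(\partial K\cap\{s>3\eta\})$ of its boundary, which has measure $\gtrsim r_k^{d-1}$. By Lemma~\ref{lem_pack}, each of the $L$ generations of the block thus contributes $\gtrsim1$ to the perimeter of $\{\M_\Q f>\lambda\}$. The coarea formula gives
\[
\var\M_\Q f\gtrsim nhL\sim\eta^{-a}.
\]

Only generations $k\leq2nL$ occur, and $nL\sim\eta^{-1-2a}$. So $\Q$ has at most $C\eta^{-1-2a}$ scales, with $C$ depending only on $d$. In case (i), $C$ can be chosen so that they lie among that many consecutive integers. Given a large $N$, choose $\eta\sim N^{-1/(1+2a)}$ with $C\eta^{-1-2a}\leq N$. Then
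\[
\var\M_\Q f\gtrsim N^{\frac a{1+2a}} .
\]
For cubes $a=d-1$ and the exponent is $\frac{d-1}{2d-1}$. For balls $a=\frac{d-1}2$ and it is $\frac{d-1}{2d}$. Case (ii) gives dyadic cubes and case (i) gives consecutive scales.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_nomax}]
Take the collection $\Q_0$ for $K=(0,1)^d$ in case (i). Let $\Omega\supset\overline D$ be a cube centered at the origin, with two faces parallel to $\{s=0\}$ and with $|\Omega|\geq2|D|$. Put $\Q=\Q_0\cup\{\Omega\}$ and $f=1_D$.

Decompose every cube into its $2^d$ children. The cubes of $\Q_0$ are disjoint, and each has positive measure on both sides of $\{s=0\}$. So no member of $\Q$ is contained, even up to a null set, in a child of a member. Hence $\Q$ is $2^d$-complete.

The function $x\mapsto\max\{f_Q:x\in Q\in\Q\}$ equals $1$ on $\bigcup\Q_0$ and $|D|/|\Omega|\leq\frac12$ on the rest of $\Omega$. By Lemma~\ref{lem_pack}, its variation in $\Omega$ is $\gtrsim L$. This tends to infinity as $\eta\to0$, while $f$ stays fixed.
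\end{proof}

\end{document}
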